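\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[H\"older stability for semilinear elliptic equations]{H\"older stability for inverse source and Calder\'on problems of semilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

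\begin{document}

\begin{abstract}
We consider the equation
\[
Lu+a(x,u)=F(x)
\]
in a bounded domain of $\R^n$, $n\geq2$, where $L$ is a Schr\"odinger operator or an anisotropic conductivity operator, and $L$, $a$ and $F$ are all unknown. For linear equations, the recovery of $L$ from boundary measurements is at best logarithmically stable. We prove that a bounded nonlinearity which is present at every point, however weak it is, removes this obstruction. The measurements determine $L$, $a$ and $F$, up to the natural gauges, with H\"older stability. The estimate is global on classes of finite smoothness, and it only uses Dirichlet data from one fixed finite dimensional space. For $a(x,u)=q(x)N(u)$, and in particular for the sine-Gordon equation, the gauge of the source is broken and $q$ and $F$ are themselves H\"older stable.

We also show that H\"older stability can fail if the amplitude of the data is bounded, and that it fails for the defocusing cubic equation even when all amplitudes are available.

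\medskip
\noindent{\bf Keywords.} Inverse source problems, Calder\'on problem, H\"older stability, semilinear elliptic equations, sine-Gordon equation, Poisson embedding.

\noindent{\bf Mathematics Subject Classification (2020)}: 35R30, 35J25, 35J61
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout the paper $\Omega$ is a bounded connected open subset of $\R^n$, $n\geq 2$, with smooth boundary, and all coefficients and solutions are real valued. We study the boundary value problem
\begin{equation}\label{main}
\begin{cases}
Lu+a(x,u)=F&\text{ in }\Omega,\\
u=f&\text{ on }\p\Omega,
\end{cases}
\qquad L=\nabla\cdot\sigma\nabla+V,
\end{equation}
in two cases. In the \emph{Schr\"odinger case} $\sigma$ is the identity matrix. In the \emph{conductivity case} $V=0$ and $\sigma(x)$ is a symmetric positive definite matrix. When \eqref{main} is uniquely solvable, the measurements are given by the Dirichlet-to-Neumann map (DN map) $\Lambda(f)=\sigma\nabla u\cdot\nu|_{\p\Omega}$, where $\nu$ is the outer unit normal. A natural distance between two DN maps is
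\begin{equation}\label{DNdist}
\sup_{f\in C^\infty(\p\Omega)}\frac{\norm{\Lambda_1(f)-\Lambda_2(f)}_{H^{-1/2}(\p\Omega)}}{1+\norm{f}_{H^{1/2}(\p\Omega)}}.
\end{equation}
It allows the error to grow in proportion to the input, and for linear maps it is the usual operator norm.

\smallskip
\begin{itemize}
\item \textbf{Stability problem:} If the distance \eqref{DNdist} is at most $\delta$, how close are $(L_1,a_1,F_1)$ and $(L_2,a_2,F_2)$?
\end{itemize}
\smallskip

For linear equations the answer is discouraging.

\begin{rmk}\label{rmk:linear}
Let $a=0$, $F=0$ and $n\geq3$. The DN map determines $V$ \cite{SU87}, and under a priori smoothness bounds $\norm{V_1-V_2}_{L^\infty}\leq C|\log\delta|^{-s}$ for some $s>0$ \cite{Ale88}. Mandache \cite{Man01} showed that on a ball of $C^k(\ol\Omega)$ nothing better than a power of the logarithm is true, whatever $k$ is. The same holds for conductivities.
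\end{rmk}

Liimatainen and Lin \cite{LL22} discovered that nonlinearity can restore \emph{uniqueness} in the inverse source problem. The purpose of the present paper is to show that it can also restore \emph{stability}, both for the source and for the Calder\'on problem itself.

Any such result has to respect two gauge symmetries. We write
\[
b(x,z)=a(x,z)-F(x).
\]
For a diffeomorphism $\Phi$ of $\ol\Omega$ with $\Phi|_{\p\Omega}=\id$, put
\[
\Phi^*\sigma=\det(D\Phi)\,(D\Phi)^{-1}(\sigma\circ\Phi)(D\Phi)^{-T},\qquad
\Phi^*b(x,z)=\det(D\Phi(x))\,b(\Phi(x),z).
\]
We use the second formula also for scalar functions of $x$ alone. Let $\psi=\p_\nu\psi=0$ on $\p\Omega$, and suppose that
\begin{equation}\label{gauge}
\sigma_1=\Phi^*\sigma_2,\qquad V_1=\Phi^*V_2,\qquad b_1(x,z)=\Phi^*b_2(x,z+\psi(x))+L_1\psi(x).
\end{equation}
Then $u_1=u_2\circ\Phi-\psi$ maps solutions of the second equation onto solutions of the first, and it preserves Cauchy data. The function $\psi$ is the gauge of \cite{Sun10,LL22}, and $\Phi$ is the gauge of the anisotropic Calder\'on problem.

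Given $k\in\N$ and $M\geq1$, we call $(L,a,F)$ \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] $\norm{\sigma}_{C^k(\ol\Omega)}+\norm{V}_{C^k(\ol\Omega)}\leq M$, $\sigma\geq M^{-1}I$, and
\[
\int_\Omega(\sigma\nabla v\cdot\nabla v-Vv^2)\,dx\geq M^{-1}\norm{v}_{H^1(\Omega)}^2\quad\text{for all }v\in H^1_0(\Omega).
\]
\item[(A2)] $a\in C^1(\ol\Omega\times\R)$, $|a|+|\nabla_{x,z}a|\leq M$, and $\norm{F}_{C^1(\ol\Omega)}\leq M$.
\item[(A3)] $\osc_{|z|\leq M}a(x,z)\geq M^{-1}$ for every $x\in\ol\Omega$.
\end{itemize}
Here $\osc$ is the supremum minus the infimum. Condition (A3) says that the equation is nonlinear at every point, and Remark \ref{rmk:linear} shows that it cannot be omitted. We impose no sign condition on $\p_za$ and no asymptotic behavior as $z\to\pm\infty$. If $q$ has no zeros in $\ol\Omega$, the following are examples.
\begin{itemize}
\item \textbf{Sine-Gordon nonlinearity:} $a(x,z)=q(x)\sin z$.
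\item \textbf{Saturating reaction terms:} $a(x,z)=q(x)\tanh z$.
\item \textbf{Saturable Kerr nonlinearity:} $q(x)z^3/(1+z^2)$, once its linear part $q(x)z$ has been moved into $V$.
\end{itemize}

For an admissible triple, \eqref{main} has a solution for every smooth $f$, but possibly more than one. We therefore use a weaker hypothesis than a bound for \eqref{DNdist}. Let $E\subset C^\infty(\p\Omega)$ be a linear subspace. We say that two triples have \emph{$\delta$-close data on $E$} if for every $f\in E$ there exist solutions $u_1$ and $u_2$ of the two problems, both with boundary value $f$, such that
\begin{equation}\label{close}
\norm{\sigma_1\nabla u_1\cdot\nu-\sigma_2\nabla u_2\cdot\nu}_{H^{-1/2}(\p\Omega)}\leq\delta\big(1+\norm{f}_{H^{1/2}(\p\Omega)}\big).
\end{equation}
We call such $(u_1,u_2)$ a \emph{matched pair} for $f$.

\smallskip

\noindent$\bullet$ \textbf{Earlier works.}
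Uniqueness for semilinear elliptic equations was first studied by linearizing the DN map once \cite{IS94,Sun10}. Following \cite{KLU18}, the works \cite{FO20,LLLS21} used higher order linearization to solve problems whose linear counterparts were open. For equations with a source, \cite{LL22} determines the Taylor coefficients of $a$ along a solution and finds nonlinearities that break the gauge, the sine-Gordon one among them. Johansson, Nurminen and Salo \cite{JNS23} determine a general $a$ up to gauge near a given solution. For the linear anisotropic problem, uniqueness for smooth metrics in dimensions $n\geq3$ was recently announced in \cite{OAI26}, see also \cite{CO26}. We do not use that result, or any other uniqueness theorem for the Calder\'on problem.

For semilinear equations, logarithmic stability estimates are proved in \cite{LLLS21,CHY20}, and for an inverse source problem in \cite{YZZ26}. H\"older and Lipschitz estimates are available when the unknown nonlinear term does not depend on $x$ \cite{Kia22,Cho22}. For linear equations they are available when the unknown lies in a finite dimensional family \cite{AV05,Car26}. The closest result in spirit to ours is that of Busch, Liimatainen, Salo and Tzou \cite{BLST25}. They determine a conformal perturbation of an analytic metric from areas of minimal surfaces with H\"older stability, by inverting a generalized Radon transform. Large affine boundary values are used for the infinity Laplacian in \cite{Lin26}. We are not aware of an earlier H\"older estimate for general $x$-dependent coefficients of \eqref{main}.

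To identify points we use a finite dimensional version of the Poisson embedding of Lassas, Liimatainen and Salo \cite{LLS20}. A version based on quotients of solutions is developed for real analytic coefficients in \cite{CLLT26}. Reading off an operator from the second order jets of quotients of its solutions is the method of Bal and Uhlmann \cite{BU13}. The idea of obtaining interior information from a localized perturbation of the medium comes from hybrid imaging \cite{ABCTF08}. There the perturbation is made by a second physical field, whereas here it is made by the boundary values alone.

\smallskip

Our first result concerns the equation $\Delta u+Vu+a(x,u)=F$.

\begin{thm}\label{thm:schr}
For every $n\geq2$ there are $k\in\N$ and $\alpha\in(0,1)$ with the following property. For every $\Omega\subset\R^n$ and $M\geq1$ there are a finite dimensional space $E\subset C^\infty(\p\Omega)$ and $C>0$ such that, if the admissible triples $(\Delta+V_j,a_j,F_j)$, $j=1,2$, have $\delta$-close data on $E$ for some $0<\delta<1$, then
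\begin{equation}\label{estV}
\norm{V_1-V_2}_{L^\infty(\Omega)}\leq C\delta^\alpha.
\end{equation}
Moreover, there is a function $\psi$ with
\begin{equation}\label{psi}
\norm{\psi}_{C^{2,1/2}(\ol\Omega)}\leq C,\qquad \psi|_{\p\Omega}=\p_\nu\psi|_{\p\Omega}=0,
\end{equation}
such that $b_j=a_j-F_j$ satisfy
\begin{equation}\label{estb}
\big|b_1(x,z)-b_2(x,z+\psi(x))-(\Delta+V_1)\psi(x)\big|\leq C\delta^\alpha
\end{equation}
for all $x\in\Omega$ and $|z|\leq\delta^{-\alpha}$.
\end{thm}

The two triples are not assumed to be close to each other, or to agree near the boundary. The estimate \eqref{estV} is of interest even when $a$ and $F$ are known. For any fixed $\eps\neq0$, the potential in
\[
\Delta u+Vu+\eps\sin u=0
\]
depends H\"older continuously on the data, while for $\eps=0$ it does not.

The same is true for an unknown anisotropic conductivity.

\begin{thm}\label{thm:cond}
In Theorem \ref{thm:schr} one can choose $k$, $\alpha$, $E$ and $C$ so that the following also holds. Let the admissible triples $(\nabla\cdot\sigma_j\nabla,a_j,F_j)$, $j=1,2$, have $\delta$-close data on $E$ for some $0<\delta<1$. Then there are a diffeomorphism $\Phi$ of $\ol\Omega$, with $\Phi|_{\p\Omega}=\id$ and $\norm{\Phi}_{C^3}+\norm{\Phi^{-1}}_{C^3}\leq C$, and a function $\psi$ satisfying \eqref{psi}, such that
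\begin{gather}
\norm{\sigma_1-\Phi^*\sigma_2}_{C^1(\ol\Omega)}\leq C\delta^\alpha,\label{estsigma}\\
\big|b_1(x,z)-\Phi^*b_2(x,z+\psi(x))-\nabla\cdot\sigma_1\nabla\psi(x)\big|\leq C\delta^\alpha\label{estb2}
\end{gather}
for all $x\in\Omega$ and $|z|\leq\delta^{-\alpha}$. If $\sigma_1$ and $\sigma_2$ are scalar, one can take $\Phi=\id$.
\end{thm}

When the dependence of $a$ on $z$ is known, the gauge $\psi$ is broken. This holds for every bounded profile.

\begin{cor}[Stable gauge breaking]\label{cor:break}
Fix a bounded nonconstant $N\in C^1(\R)$ with bounded derivative. In the setting of Theorem \ref{thm:schr} (with $\Phi=\id$) or of Theorem \ref{thm:cond}, suppose that $a_j(x,z)=q_j(x)N(z)$. Then
\[
\norm{q_1-\Phi^*q_2}_{L^\infty(\Omega)}+\norm{F_1-\Phi^*F_2}_{L^\infty(\Omega)}\leq C\delta^{\alpha/5},
\]
where $C$ also depends on $N$.
\end{cor}

For example, all three coefficients of $\Delta u+Vu+q\sin u=F$ are determined with H\"older stability when $q$ has no zeros and (A1) holds.

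Our proofs use boundary values of size up to $\delta^{-1}$, and they use the boundedness of $a$. The last theorem shows that large data are needed, and that some restriction on the growth of $a$ is needed too.

\begin{thm}\label{thm:instab}
Let $a\in C^\infty(\R)$ be nonincreasing, and let $\Lambda_F$ be the DN map of $\Delta u+a(u)=F$. Assume one of the following.

\smallskip
\textbf{Case 1.} $\mathcal N=\{f\in C^\infty(\p\Omega):\norm{f}_{L^\infty}\leq R\}$ for some $R>0$.

\textbf{Case 2.} $a(z)=-z^3$ and $\mathcal N=C^\infty(\p\Omega)$.
\smallskip

\noindent Let $l\in\N$, $0\neq\phi\in C_c^\infty(\Omega)$ and $F_\eps=\eps^l\phi(x)\cos(x_1/\eps)$. Then for all $j\in\N$ and all small $\eps>0$,
\[
\sup_{f\in\mathcal N}\norm{\Lambda_{F_\eps}(f)-\Lambda_{-F_\eps}(f)}_{L^\infty(\p\Omega)}\leq C_j\eps^j.
\]
\end{thm}

The sources $\pm F_\eps$ are bounded in $C^l(\ol\Omega)$, and their distance in $L^\infty(\Omega)$ is comparable to $\eps^l$. Hence no H\"older estimate holds in either case. Case 1 applies to $a(z)=-\tanh z$, which is covered by Corollary \ref{cor:break}.

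The exponent $\alpha$ given by our proof is small, and we have not tried to optimize it. The space $E$ is obtained by compactness. We do not treat partial data.

Let us describe the method. Where $|\nabla u|$ is very large, the function $a(x,u(x))$ is, in a weak sense, insensitive to moderate changes of $u$. The nonlinearity is effectively switched off there. Given a small $r>0$, we find a boundary value of size $r^{-D}$, with $D=D(n)$, for which the first solution is almost constant on a ball of radius $r$, while \emph{both} solutions have very large gradients outside sets of measure not much larger than $r^n$. Since no relation between $L_1$ and $L_2$ is known at this stage, we find it by a counting argument over many candidate balls. Around this boundary value the Born approximation holds with an error $o(r^n)$. Suitable averages of the total flux then detect the position of the ball in the Poisson embedding, and the nonlinearity at its center. Each step costs only a power of $r$.

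Section \ref{sec:prelim} fixes the space $E$ and proves an oscillation estimate. Section \ref{sec:local} constructs the localizing boundary values. Theorems \ref{thm:schr} and \ref{thm:cond} are proved in Section \ref{sec:stab}, and Corollary \ref{cor:break} and Theorem \ref{thm:instab} in Section \ref{sec:cases}. Appendix \ref{app} contains the Runge approximation argument which produces $E$.

\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:stab}, the constants $C$, the constants in $O(\cdot)$ and the thresholds implicit in the word ``small'' depend only on $n$, $\Omega$ and $M$. The letter $c$ denotes positive constants depending only on $n$. Both may change from line to line.

\subsection{Jets and the choice of parameters}
For $l\geq0$ let
\[
I_l=\{\beta\in\N_0^n:|\beta|\leq l,\ \beta_n\leq1\},\qquad J^l_xv=(\p^\beta v(x))_{\beta\in I_l}.
\]
An equation $Lh=0$ can be solved for $\p_n^2h$. By differentiating it, we see that for $l\leq k-1$
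\begin{equation}\label{jets}
J^l_xh=0\quad\Longrightarrow\quad\p^\beta h(x)=0\ \text{ for all }|\beta|\leq l.
\end{equation}
For a constant positive definite matrix $\sigma_0$, let $\mathcal H_l(\sigma_0)$ be the space of polynomial solutions of $\nabla\cdot\sigma_0\nabla P=0$ of degree at most $l$. The same recursion shows that $J^l_x:\mathcal H_l(\sigma_0)\to\R^{I_l}$ is a bijection.

We set
\[
\kappa=\frac1{4n+4},\qquad A=2n+3,\qquad p=(4n+4)(3n+4),
\]
so that $\kappa p=A+n+1$. By Runge's theorem for harmonic functions, the map $P\mapsto(J^p_0P,J^p_{(1,0,\dots,0)}P)$ has dense range on the harmonic polynomials. Its target is finite dimensional, so it is already onto on the harmonic polynomials of degree at most $m$, for some $m=m(n)\geq p$. A linear change of variables then shows that
\begin{equation}\label{twopoint}
(J^p_0,J^p_\omega):\mathcal H_m(\sigma_0)\to\R^{I_p}\times\R^{I_p}\quad\text{is onto}
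\end{equation}
for every $\sigma_0$ and every unit vector $\omega$. Finally we put
\[
D=m+A+n+1,\qquad k=D+1.
\]
This is the integer $k$ of Theorem \ref{thm:schr}.

\subsection{The direct problem}
Let $L$ satisfy (A1). We denote by $h^f$ the solution of $Lh=0$ with boundary value $f$, by $e$ the solution with boundary value $1$, and by $G$ the inverse of $-L$ with zero Dirichlet condition. Standard elliptic theory \cite[Chapters 6, 8 and 9]{GT} gives
\begin{gather}
\norm{h^f}_{C^k(\ol\Omega)}\leq C\norm{f}_{C^{k+1}(\p\Omega)},\qquad C^{-1}\leq e\leq C,\label{lin1}\\
\norm{Gg}_{C^{1,1/2}(\ol\Omega)}+\norm{Gg}_{W^{2,2n}(\Omega)}\leq C\norm{g}_{L^{2n}(\Omega)},\label{lin2}\\
\norm{G(g+\p_1X)}_{L^\infty(\Omega)}\leq C\big(\norm{g}_{L^n(\Omega)}+\norm{X}_{L^\infty(\Omega)}\big).\label{lin3}
\end{gather}
For the lower bound on $e$, note that $e\geq0$ by coercivity and $e\geq1/2$ near $\p\Omega$, and apply the Harnack inequality.

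A function $u\in H^1(\Omega)$ solves \eqref{main} if and only if
\begin{equation}\label{split}
u=h^f+w,\qquad w=G\big(b(\cdot,u)\big).
\end{equation}
Since $b$ is bounded, a solution exists by the Schauder fixed point theorem. Every solution, for every $f$, satisfies
\begin{equation}\label{wbound}
\norm{w}_{C^{1,1/2}(\ol\Omega)}+\norm{w}_{W^{2,2n}(\Omega)}\leq C.
\end{equation}
We abbreviate $|f|=\norm{f}_{H^{1/2}(\p\Omega)}$. An index $j=1,2$ indicates to which triple an object belongs.

\begin{lem}\label{lem:data}
Let two admissible triples have $\delta$-close data on $E$. Then, for $f\in E$ and any matched pair $(u_1,u_2)$ for $f$,
\begin{gather}
\norm{\sigma_1\nabla h_1^f\cdot\nu-\sigma_2\nabla h_2^f\cdot\nu}_{H^{-1/2}(\p\Omega)}\leq C\delta|f|,\label{data1}\\
\norm{\sigma_1\nabla w_1\cdot\nu-\sigma_2\nabla w_2\cdot\nu}_{H^{-1/2}(\p\Omega)}\leq C\delta(1+|f|),\label{data2}\\
\Big|\int_\Omega e_1b_1(x,u_1)\,dx-\int_\Omega e_2b_2(x,u_2)\,dx\Big|\leq C\delta(1+|f|).\label{data3}
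\end{gather}
\end{lem}

\begin{proof}
If $|f|=\delta^{-1}$, then \eqref{data1} follows from \eqref{close} and \eqref{wbound}. By linearity it holds for all $f\in E$. Together with \eqref{close} it gives \eqref{data2}. Green's formula reads $\int_{\p\Omega}\sigma_j\nabla w_j\cdot\nu\,dS=-\int_\Omega e_jb_j(x,u_j)\,dx$, and \eqref{data3} follows.
\end{proof}

The next proposition, proved in Appendix \ref{app}, fixes $E$ for the rest of the paper.

\begin{prop}\label{prop:E}
There is a finite dimensional space $E\subset C^\infty(\p\Omega)$, with a basis $1,f_1,\dots,f_d$, such that the following holds for every $L$ satisfying \textup{(A1)}.
\begin{itemize}
\item[(i)] For every $x\in\ol\Omega$, the map $E\to\R^{I_m}$, $f\mapsto J^m_xh^f$, has a right inverse of norm at most $C$.
\item[(ii)] The map $Y=e^{-1}(h^{f_1},\dots,h^{f_d}):\ol\Omega\to\R^d$ satisfies
\[
|Y(x)-Y(x')|\geq C^{-1}|x-x'|,\qquad x,x'\in\ol\Omega.
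\]
\end{itemize}
\end{prop}

All norms on $E$ are equivalent. Hence $\norm{h^f}_{C^k}\leq C|f|$ for $f\in E$, and $\norm{Y}_{C^k}\leq C$.

\subsection{An oscillation estimate}
For small $r>0$ and $h\in C^1(\ol\Omega)$ let
\[
Z_r(h)=\{x\in\Omega:|\p_1h(x)|\leq r^{-A}\}.
\]
The following lemma is a variant of the first derivative test of van der Corput.

\begin{lem}\label{lem:osc}
Suppose that
\begin{equation}\label{steep}
\norm{h}_{C^k(\ol\Omega)}=O(r^{-D}),\qquad|Z_r(h)|=O(r^{n(1-2\kappa)}).
\end{equation}
Let $\Theta\in C^1(\ol\Omega\times\R)$ satisfy $|\Theta|+|\nabla_{x,z}\Theta|=O(r^{-2})$, and put $g(x)=\p_z\Theta(x,h(x))$. Then
\begin{align*}
\Big|\int_\Omega g\,dx\Big|&\leq C\big(r^{n(1-2\kappa)}\norm{g}_{L^\infty}+r^{n+1}\big),\\
\norm{Gg}_{L^\infty}&\leq C\big(r^{1-2\kappa}\norm{g}_{L^\infty}+r^{n+1}\big).
\end{align*}
\end{lem}

\begin{proof}
Extend $h$ to $\R^n$ with a comparable $C^k$ norm, and write $x=(t,x')$. For $ir\leq t<(i+1)r$, $i\in\mathbb Z$, let $P(t,x')$ be the Taylor polynomial of degree $k-2$ of $\p_1h(\cdot,x')$ at $ir$. Since $k-1=D$, we have $|P-\p_1h|\leq C$. Thus the set $U=\{|P|>r^{-A}/2\}$ contains $\Omega\setminus Z_r(h)$.

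Choose $\chi\in C_c^\infty(\Omega)$ with $0\leq\chi\leq1$, $|\nabla\chi|\leq Cr^{-n}$, and $\chi=1$ where $\dist(x,\p\Omega)\geq r^n$. Write $g=g_0+g_1$ with $g_1=\chi1_Ug$, extended by zero. Then $|g_0|\leq|g|$, and $g_0$ vanishes outside a set of measure $O(r^{n(1-2\kappa)})$. We claim that
\begin{equation}\label{Xbound}
X(t,x'):=\int_{-\infty}^tg_1(s,x')\,ds=O(r^{n+1}).
\end{equation}
Since $g_1=\p_1X$, both estimates then follow from Fubini's theorem and \eqref{lin3}.

Fix $x'$. The part of $[ir,(i+1)r)$ lying in $U$ is a union of at most $C$ intervals, on each of which $P$ is monotone. On such an interval
\[
g_1=\frac1P\frac{d}{dt}\big[(\chi\Theta)(x,h(x))\big]-\frac1P\big(\p_{x_1}(\chi\Theta)\big)(x,h(x))+\frac{P-\p_1h}{P}\,\chi g.
\]
The function $1/P$ has supremum and total variation $O(r^A)$ there. Integrating by parts, the integral of the first term over any subinterval is $O(r^{A-2})$. The other two terms are $O(r^{A-2-n})$ pointwise. Only $O(r^{-1})$ values of $i$ matter, so $X=O(r^{A-3}+r^{A-2-n})=O(r^{n+1})$.
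\end{proof}

We will mostly apply the lemma to differences. If $b$ is bounded in $C^1(\ol\Omega\times\R)$, and $v_0,v_1$ are $O(r^{-2})$ in $C^1(\ol\Omega)$, then
\begin{equation}\label{diff}
b(x,h+v_1)-b(x,h+v_0)=\p_z\Theta(x,h),\qquad\Theta(x,z)=\int_{v_0(x)}^{v_1(x)}b(x,z+t)\,dt,
\end{equation}
and this $\Theta$ satisfies the hypothesis of Lemma \ref{lem:osc}.

\section{Localization of the nonlinearity}\label{sec:local}

\subsection{Localizing boundary values}
We first show that two small balls can be decoupled at a polynomial cost.

\begin{lem}\label{lem:sep}
Let $L$ satisfy \textup{(A1)}. Suppose that $s=|x-x'|>0$ is small and that $\ol{B_{2s}(x)}\subset\Omega$. Then every $f\in E$ with $|f|\leq1$ can be written as $f=f'+f''$ with $f',f''\in E$, $|f'|+|f''|\leq Cs^{-m}$ and
\[
\sup_{B_r(x)}|h^{f'}|+\sup_{B_r(x')}|h^{f''}|\leq C(r/s)^{p+1},\qquad0<r\leq s.
\]
\end{lem}

\begin{proof}
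For $\beta\in I_m$, Proposition \ref{prop:E} gives $f_\beta\in E$ with $|f_\beta|\leq C$ such that $J^m_xh^{f_\beta}$ is the coordinate vector with index $\beta$. By \eqref{jets} and Taylor's formula,
\[
v_\beta(y):=s^{-|\beta|}h^{f_\beta}(x+sy)=P_\beta(y)+O(s)\quad\text{in }C^{m+1}(\ol{B_2(0)}),
\]
where $P_\beta$ is the leading homogeneous part of $h^{f_\beta}$ at $x$. This part solves the principal equation with coefficients frozen at $x$. Hence $(P_\beta)$ is the basis of $\mathcal H_m(\sigma(x))$ dual to $J^m_0$.

Let $\omega=(x'-x)/s$. By \eqref{twopoint}, the map $(t_\beta)\mapsto(J^p_0,J^p_\omega)\sum t_\beta P_\beta$ is onto. It has a right inverse of norm at most $C$, since $(\sigma(x),\omega)$ ranges over a compact set. For small $s$ the same is true with $v_\beta$ in place of $P_\beta$. We can therefore find $t_\beta=O(1)$ such that $v=\sum t_\beta v_\beta$ satisfies
\[
J^p_0v=0,\qquad J^p_\omega\big(h^f(x+s\,\cdot)-v\big)=0.
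\]
Put $f'=\sum t_\beta s^{-|\beta|}f_\beta$ and $f''=f-f'$. The functions $h^{f'}(x+s\,\cdot)$ and $h^{f''}(x+s\,\cdot)$ are bounded in $C^{p+1}(\ol{B_2(0)})$. By \eqref{jets}, their derivatives up to order $p$ vanish at $0$ and at $\omega$, respectively. Taylor's formula finishes the proof.
\end{proof}

The next proposition is the main construction. No relation between $L_1$ and $L_2$ is assumed in it.

\begin{prop}\label{prop:probe}
Let $L_1$ and $L_2$ satisfy \textup{(A1)}, let $x_0\in\ol\Omega$, and let $r>0$ be small. There are a ball $B_r(x_*)\subset\Omega$ with $|x_*-x_0|\leq Cr^\kappa$, and $f_*\in E$ with $|f_*|\leq r^{-D}$, such that
\[
|h_1^{f_*}|\leq r\ \text{ in }B_r(x_*),\qquad|Z_r(h_j^{f_*})|\leq Cr^{n(1-2\kappa)}\ \text{ for }j=1,2.
\]
\end{prop}

\begin{proof}
Choose a ball $B_{6r^\kappa}(y)\subset\Omega$ with $|y-x_0|\leq Cr^\kappa$. Let $\mathcal X$ be a maximal $r^{1-\kappa}$-separated subset of $B_{r^\kappa}(y)$. Its cardinality $\#\mathcal X$ is comparable to $r^{-n(1-2\kappa)}$. For $x\in\mathcal X$ consider the symmetric convex body
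\[
W_x=\big\{f\in E:\ |f|\leq r^{-D},\ |h_1^f|\leq r\text{ in }B_r(x)\big\}.
\]
Let $x\neq x'$ belong to $\mathcal X$. Apply Lemma \ref{lem:sep} to $L_1$, and multiply the resulting decomposition by $r^{-A-n}$. We have $s\geq r$ and $r/s\leq r^\kappa$, and for small $r$
\[
Cr^{-A-n-m}\leq r^{-D},\qquad Cr^{-A-n+\kappa(p+1)}=Cr^{1+\kappa}\leq r.
\]
It follows that
\begin{equation}\label{sum}
\{f\in E:|f|\leq r^{-A-n}\}\subset W_x+W_{x'}.
\end{equation}

Now fix $j\in\{1,2\}$ and $\xi\in\Omega$, and let $\ell(f)=\p_1h_j^f(\xi)$. By Proposition \ref{prop:E}(i), this functional has norm at least $C^{-1}$. Therefore \eqref{sum} implies that
\begin{equation}\label{allbutone}
\sup_{W_x}\ell\geq C^{-1}r^{-A-n}\quad\text{for all but at most one }x\in\mathcal X.
\end{equation}
Let $f_x$ be a random element uniformly distributed in $W_x$. By Brunn's theorem, the largest section of $W_x$ parallel to $\ker\ell$ is the central one. Moreover, $W_x$ contains the double cone over this section with vertices at two points where $\ell=\pm\sup_{W_x}\ell$. Comparing volumes, we get
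\[
\mathbb P\big(|\ell(f_x)|\leq r^{-A}\big)\leq\frac{r^{-A}\dim E}{\sup_{W_x}\ell}.
\]
Together with \eqref{allbutone}, this gives
\[
\sum_{x\in\mathcal X}\mathbb P\big(\xi\in Z_r(h_j^{f_x})\big)\leq1+Cr^n\,\#\mathcal X\leq C.
\]
We integrate in $\xi$ and sum over $j$ to obtain
\[
\sum_{x\in\mathcal X}\mathbb E\big(|Z_r(h_1^{f_x})|+|Z_r(h_2^{f_x})|\big)\leq C.
\]
Hence there are $x_*\in\mathcal X$ and $f_*\in W_{x_*}$ with $|Z_r(h_1^{f_*})|+|Z_r(h_2^{f_*})|\leq C/\#\mathcal X$.
\end{proof}

Around such a boundary value the Born approximation is accurate to order $o(r^n)$, even for large perturbations.

\begin{lem}\label{lem:born}
Let $(L,a,F)$ be admissible, and suppose that $h=h^{f_*}$ satisfies \eqref{steep}. Let $f\in E$ with $|f|\leq r^{-2}$. If $u$ and $u'$ are any solutions of \eqref{main} with boundary values $f_*$ and $f_*+f$, then
\[
\int_\Omega e\,b(x,u')\,dx=\int_\Omega e\,b(x,u+h^f)\,dx+O(r^{n+1/2}).
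\]
\end{lem}

\begin{proof}
Write $u=h+w$ and $u'=h+h^f+w'$ as in \eqref{split}. Then $w'-w=Gg$ with $g=b(\cdot,u')-b(\cdot,u)$. This $g$ is bounded, and it has the form \eqref{diff} with $v_0=w$ and $v_1=h^f+w'$. Lemma \ref{lem:osc} gives
\[
\norm{w'-w}_{L^\infty}\leq Cr^{1-2\kappa}.
\]
Consequently the function $e\,b(\cdot,u')-e\,b(\cdot,u+h^f)$ is $O(r^{1-2\kappa})$. It also has the form \eqref{diff}, with $eb$ in place of $b$, $v_0=h^f+w$ and $v_1=h^f+w'$. By Lemma \ref{lem:osc} its integral is $O(r^{(n+1)(1-2\kappa)})=O(r^{n+1/2})$.
\end{proof}

\subsection{Interior information from the total flux}
Fix an even real Schwartz function $\rho$ on $\R$ whose Fourier transform $\widehat\rho(\tau)=\int e^{-it\tau}\rho(t)\,dt$ is compactly supported and equals $1$ near $0$. Put $\rho_\lambda(t)=\lambda^{-1}\rho(t/\lambda)$ and $\zeta=\rho-\rho_2$. For a bounded function $b$ of $z$, possibly also depending on $x$, let
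\[
b^\lambda(z)=\int_\R b(z+\lambda t)\zeta(t)\,dt=(b*\rho_\lambda-b*\rho_{2\lambda})(z).
\]
Suppose that $|b|+|\p_zb|\leq C$. Then $b-b*\rho_\lambda=O(\lambda)$ and $\p_z(b*\rho_\lambda)=O(1/\lambda)$. Thus for $R>0$ and dyadic numbers $\lambda_0<\lambda_1$,
\begin{equation}\label{LP}
\osc_{|z|\leq R}b\leq2\sum_{\substack{\lambda_0\leq\lambda<\lambda_1\\ \lambda\text{ dyadic}}}\ \sup_{|z|\leq R}|b^\lambda|+C\Big(\lambda_0+\frac R{\lambda_1}\Big).
\end{equation}

For $s\geq0$ define $\varphi_s$ by
\[
\widehat{\varphi_s}(\tau)=(2\pi)^{-n/2}|\tau|^n\,\widehat\zeta(\tau)\exp(-s^2\tau^2/2).
\]
Thus $\varphi_s$ is the convolution of $\varphi_0$ with the centered Gaussian of variance $s^2$. Since $\widehat\zeta\in C_c^\infty(\R\setminus\{0\})$, these are Schwartz functions, and
\begin{equation}\label{kernel}
\int_\R(1+|t|)\big(|\varphi_s|+|\p_s\varphi_s|\big)\,dt\leq C\exp(-cs^2),\qquad\int_{\R^n}\varphi_{|\xi|}\,d\xi=\zeta.
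\end{equation}

Consider now two admissible triples with $\delta$-close data on $E$. Take $x_*$ and $f_*$ from Proposition \ref{prop:probe}, and let $(u_1,u_2)$ be a matched pair for $f_*$. By Proposition \ref{prop:probe} and \eqref{wbound},
\begin{equation}\label{flat}
u_1(x_*)=O(1),\qquad u_1=u_1(x_*)+O(r)\quad\text{in }B_r(x_*).
\end{equation}
We set $y_*=Y_1(x_*)$, $e_*=e_1(x_*)$, $K=r^{-1-\kappa}$ and
\begin{equation}\label{Sdef}
S_j(\lambda,z)=K^n\int_\Omega\int_\R e_j\,b_j\Big(x,u_j+\frac{e_j}{e_*}(z+\lambda t)\Big)\varphi_{K|Y_j(x)-y_*|}(t)\,dt\,dx.
\end{equation}

\begin{prop}\label{prop:S}
Let $\delta\leq r^{D+n+1}$, $0<\lambda\leq r^{-1/4}$ and $|z|\leq r^{-1/4}$. Then
\begin{align}
S_1(\lambda,z)&=S_2(\lambda,z)+O(r^{1/4}),\label{S12}\\
S_1(\lambda,z)&=C_*\,b_1^\lambda(x_*,u_1(x_*)+z)+O(r^{1/4}),\label{Seval}
\end{align}
where $C_*=e_*\det\big(DY_1(x_*)^TDY_1(x_*)\big)^{-1/2}$ satisfies $C^{-1}\leq C_*\leq C$.
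\end{prop}

\begin{proof}
For $t\in\R$ and $\eta\in\R^d$ consider the boundary value
\[
f=e_*^{-1}\Big(z+\lambda t-\lambda K\eta\cdot y_*+\lambda K\sum_{i=1}^d\eta_if_i\Big)\in E.
\]
It satisfies
\[
h_j^f=\frac{e_j}{e_*}\Big(z+\lambda\big(t+K\eta\cdot(Y_j-y_*)\big)\Big).
\]
The functions $R_j(t,\eta)=\int_\Omega e_jb_j(x,u_j+h_j^f)\,dx$ are bounded by $C$. If $|t|,|\eta|\leq r^{-1/2}$, then $|f|\leq Cr^{-7/4-\kappa}\leq r^{-2}$. In this range we apply \eqref{data3} to a matched pair for $f_*+f$, and Lemma \ref{lem:born} to both equations. The result is
\[
R_1(t,\eta)-R_2(t,\eta)=O(r^{n+1/2}+\delta r^{-D})=O(r^{n+1/2}).
\]
Let $\eta$ be a standard Gaussian vector. Then $K\eta\cdot(Y_j(x)-y_*)$ is a centered Gaussian of variance $K^2|Y_j(x)-y_*|^2$, so
\[
S_j(\lambda,z)=K^n\,\mathbb E\int_\R R_j(t,\eta)\varphi_0(t)\,dt.
\]
The region where $|t|>r^{-1/2}$ or $|\eta|>r^{-1/2}$ contributes $O(r)$, by rapid decay. Since $K^nr^{n+1/2}=r^{1/2-n\kappa}\leq r^{1/4}$, this proves \eqref{S12}.

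We turn to \eqref{Seval}. Outside $B_r(x_*)$ we have $K|Y_1-y_*|\geq C^{-1}r^{-\kappa}$ by Proposition \ref{prop:E}(ii). By \eqref{kernel}, this region contributes $O(r)$ to \eqref{Sdef}. Inside the ball write $x=x_*+\xi/K$ with $|\xi|<r^{-\kappa}$. By \eqref{flat} and $e_1=e_*+O(r)$,
\begin{align*}
e_1b_1\Big(x,u_1+\frac{e_1}{e_*}(z+\lambda t)\Big)&=e_*b_1\big(x_*,u_1(x_*)+z+\lambda t\big)+O\big(r^{3/4}(1+|t|)\big),\\
K|Y_1(x)-y_*|&=|DY_1(x_*)\xi|+O(Kr^2).
\end{align*}
By \eqref{kernel}, dropping the two error terms changes the integral by
\[
O\big(r^{-n\kappa}(r^{3/4}+r^{1-\kappa})\big)=O(r^{1/2}).
\]
Since $|DY_1(x_*)\xi|\geq C^{-1}|\xi|$, we may then extend the integration to all $\xi\in\R^n$ at a cost $O(r)$. A linear change of the variable $\xi$ and the identity in \eqref{kernel} give \eqref{Seval}.
\end{proof}

\begin{rmk}\label{rmk:S}
The proof of \eqref{Seval} applies, with the same $C_*$, when $(b_1,u_1,e_1,Y_1)$ is replaced in \eqref{Sdef} and \eqref{Seval} by any $(\wt b,\wt u,\wt e,\wt Y)$ with the following properties: $\wt b$ is bounded in $C^1(\ol\Omega\times\R)$, $\wt u=\wt u(x_*)+O(r)$ in $B_r(x_*)$, and $|\wt e-e_1|+|\wt Y-Y_1|=O(r^2)$ in $\Omega$.
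\end{rmk}

\section{Stability for general nonlinearities up to gauge invariances}\label{sec:stab}

In this section the two triples are admissible and have $\delta$-close data on $E$. Either both are in the Schr\"odinger case or both are in the conductivity case. We may assume that $\delta$ is small, since otherwise the theorems hold with $\Phi=\id$, $\psi=0$ and a large $C$. We use interpolation repeatedly: a function which is $O(\delta^c)$ in a weak norm and bounded in a strong norm is $O(\delta^c)$, with a smaller $c$, in the norms in between.

\subsection{The linear part}

\begin{prop}\label{prop:linear}
There are $\alpha_1=\alpha_1(n)\in(0,1)$ and a diffeomorphism $\Phi$ of $\ol\Omega$, with $\Phi|_{\p\Omega}=\id$ and $\norm{\Phi}_{C^3}+\norm{\Phi^{-1}}_{C^3}\leq C$, such that
\[
\norm{\sigma_1-\Phi^*\sigma_2}_{C^1(\ol\Omega)}+\norm{V_1-V_2}_{L^\infty(\Omega)}\leq C\delta^{\alpha_1}.
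\]
If $\sigma_1$ and $\sigma_2$ are scalar, and in particular in the Schr\"odinger case, one can take $\Phi=\id$.
\end{prop}

\begin{proof}
The argument has five steps.

\smallskip
{\it Step 1. The embedded domains are close.}
\smallskip

\noindent Let $x_0\in\ol\Omega$ and $r=\delta^{1/(D+n+1)}$, and use the notation of Proposition \ref{prop:S}. Apply \eqref{LP} to $b_1(x_*,\cdot)$ with $R=M$ and with $\lambda_0=\lambda_1^{-1}$ a small constant. By (A3), there are $\lambda\leq C$ and $|z'|\leq M$ such that $|b_1^\lambda(x_*,z')|\geq C^{-1}$. The number $z=z'-u_1(x_*)$ is bounded, so Proposition \ref{prop:S} gives $|S_2(\lambda,z)|\geq C^{-1}$.

If $|Y_2-y_*|\geq r$ held in all of $\Omega$, then \eqref{kernel} would give $S_2(\lambda,z)=O(r)$. Thus $\dist(y_*,Y_2(\ol\Omega))\leq r$, and
\begin{equation}\label{haus}
\dist\big(Y_1(x_0),Y_2(\ol\Omega)\big)\leq Cr^\kappa=O(\delta^c)\quad\text{for every }x_0\in\ol\Omega.
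\end{equation}

\smallskip
{\it Step 2. Construction of the diffeomorphism.}
\smallskip

\noindent Extend $Y_2$ to $\R^n$ with a bounded $C^k$ norm. By Proposition \ref{prop:E}(ii) and the $C^2$ bound, the extension is uniformly bi-Lipschitz on a fixed neighborhood $\Omega'$ of $\ol\Omega$. The nearest point projection onto $Y_2(\Omega')$ is therefore defined on the $C^{-1}$-neighborhood of $Y_2(\ol\Omega)$, and it is bounded in $C^{k-1}$ there. Let $\pi$ be this projection followed by $Y_2^{-1}$. By \eqref{haus} we can define
\[
\Phi=\pi\circ Y_1:\ol\Omega\to\Omega'.
\]
This map is bounded in $C^{k-1}$. On $\p\Omega$ both $Y_1$ and $Y_2$ equal $(f_1,\dots,f_d)$, so $\Phi|_{\p\Omega}=\id$. From \eqref{haus} and interpolation,
\begin{equation}\label{Yclose}
\norm{Y_2\circ\Phi-Y_1}_{C^2(\ol\Omega)}=O(\delta^c).
\end{equation}
Proposition \ref{prop:E}(ii) for $Y_1$ now gives $|\Phi(x)-\Phi(x')|\geq C^{-1}|x-x'|$. So $\Phi$ is injective and $(D\Phi)^{-1}$ is bounded.

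Since $\Phi$ is the identity on $\p\Omega$, its degree is $1$ at points of $\Omega$ and $0$ at points outside $\ol\Omega$. For an injective map with invertible differential, this means that $\Omega\subset\Phi(\Omega)\subset\ol\Omega$ and $\det D\Phi>0$. As $\Phi(\Omega)$ is open, it equals $\Omega$. Hence $\Phi$ is a diffeomorphism of $\ol\Omega$ with the stated bounds.

\smallskip
{\it Step 3. Comparison of the operators.}
\smallskip

\noindent Put $\gamma_j=e_j^2\sigma_j$ and $\wt\gamma=\Phi^*\gamma_2$. Since $\nabla\cdot\gamma_j\nabla(h/e_j)=e_jL_jh$, the components of $Y_1$ are annihilated by $\nabla\cdot\gamma_1\nabla$, and those of $Y_2\circ\Phi$ by $\nabla\cdot\wt\gamma\nabla$. Let $\mu=\wt\gamma_{nn}/(\gamma_1)_{nn}$ and
\[
T=\nabla\cdot\wt\gamma\nabla-\mu\,\nabla\cdot\gamma_1\nabla.
\]
For $f\in E$, the quotient $h_1^f/e_1$ is an affine function of $Y_1$. So \eqref{Yclose} gives $|T(h_1^f/e_1)|\leq C\delta^c|f|$.

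By the choice of $\mu$, the operator $T$ contains only the derivatives $\p^\beta$ with $\beta\in I_2$. By Proposition \ref{prop:E}(i) and the Leibniz rule, $J^2_x(h_1^f/e_1)$ can be made equal to any coordinate vector with $|f|\leq C$. Hence all coefficients of $T$ are $O(\delta^c)$, that is,
\[
\wt\gamma-\mu\gamma_1=O(\delta^c),\qquad\nabla\cdot\wt\gamma-\mu\,\nabla\cdot\gamma_1=O(\delta^c).
\]
By interpolation, the first relation holds in $C^1(\ol\Omega)$. We take its divergence and subtract the second relation to get $\gamma_1\nabla\mu=O(\delta^c)$. Thus there is a constant $\mu_0\in[C^{-1},C]$ with
\begin{equation}\label{mu0}
\Phi^*(e_2^2\sigma_2)=\mu_0\,e_1^2\sigma_1+O(\delta^c)\quad\text{in }C^1(\ol\Omega).
\end{equation}

\smallskip
{\it Step 4. The conductivity case.}
\smallskip

\noindent Here $e_1=e_2=1$. Take $f=f_1$, which is not constant. The energies $\mathcal E_j=\int_\Omega\sigma_j\nabla h_j^f\cdot\nabla h_j^f\,dx$ satisfy $\mathcal E_1\geq C^{-1}$, and $\mathcal E_2=\mathcal E_1+O(\delta)$ by \eqref{data1}. On the other hand, a change of variables together with \eqref{Yclose} and \eqref{mu0} gives $\mathcal E_2=\mu_0\mathcal E_1+O(\delta^c)$. Hence $\mu_0=1+O(\delta^c)$, and \eqref{mu0} is the required estimate.

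\smallskip
{\it Step 5. Scalar principal parts.}
\smallskip

\noindent If both $\sigma_j$ are scalar, then \eqref{mu0} shows that the singular values of $D\Phi(x)$ agree with each other up to $O(\delta^c)$. In the Frobenius norm this gives
\[
|D\Phi|^2\leq n(\det D\Phi)^{2/n}+C\delta^c.
\]
We have $\int_\Omega\det D\Phi\,dx=|\Omega|$. Also $\int_\Omega D\Phi\,dx=|\Omega|I$, because $\Phi|_{\p\Omega}=\id$. Since $2/n\leq1$, Jensen's inequality yields
\[
\int_\Omega|D\Phi-I|^2\,dx=\int_\Omega|D\Phi|^2\,dx-n|\Omega|\leq C\delta^c.
\]
By the Poincar\'e inequality and interpolation, $\Phi-\id=O(\delta^c)$ in $C^2(\ol\Omega)$. Thus \eqref{mu0} holds with $\Phi$ replaced by $\id$. With Step 4, this settles the case of scalar conductivities.

In the Schr\"odinger case we obtain $e_2^2=\mu_0e_1^2+O(\delta^c)$. Evaluating on $\p\Omega$ gives $\mu_0=1+O(\delta^c)$. By interpolation $e_1-e_2=O(\delta^c)$ in $C^2(\ol\Omega)$, and the claim follows from $V_j=-\Delta e_j/e_j$.
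\end{proof}

\subsection{The nonlinearity and the source}

Proposition \ref{prop:S} recovers $b(x,\cdot)$ up to a shift of its argument and an additive constant. The shift may depend on the localizing boundary value. It remains to show that a single function $\psi$ accounts for both the shift and the constant.

\begin{proof}[Proof of Theorems \ref{thm:schr} and \ref{thm:cond}]
Let $\Phi$ be given by Proposition \ref{prop:linear}, with $\Phi=\id$ if the $\sigma_j$ are scalar. That proposition gives \eqref{estV} and \eqref{estsigma}. Put
\[
\eps=\delta^{\alpha_1},\qquad\wt L=\nabla\cdot(\Phi^*\sigma_2)\nabla+V_2,\qquad\wt b=\Phi^*b_2.
\]
We write $\wt u,\wt w,\wt h^f,\wt e,\wt Y$ for the compositions of $u_2,w_2,h_2^f,e_2,Y_2$ with $\Phi$. Since $V_2=0$ unless $\Phi=\id$, we have $\wt L\wt h^f=0$ and $-\wt L\wt w=\wt b(\cdot,\wt u)$. The coefficients of $\wt L-L_1$ are $O(\eps)$, so \eqref{lin2} and \eqref{wbound} give
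\begin{equation}\label{pert}
\norm{\wt h^f-h_1^f}_{C^{1,1/2}}\leq C\eps|f|,\qquad\norm{\wt w-G_1(\wt b(\cdot,\wt u))}_{C^{1,1/2}}\leq C\eps.
\end{equation}

\smallskip
{\it Step 1. Recovery up to a shift.}
\smallskip

\noindent Let $x_0\in\ol\Omega$, and let $r$ be any small number with $\eps\leq r^{D+n+1}$. Then also $\delta\leq r^{D+n+1}$. Take $x_*,f_*,u_1,u_2$ as in Proposition \ref{prop:S}, and set $v=\wt u-u_1$. By \eqref{pert},
\begin{equation}\label{v}
v=\wt w-w_1+O(r)=G_1\big(\wt b(\cdot,\wt u)-b_1(\cdot,u_1)\big)+O(r)\quad\text{in }C^{1,1/2}(\ol\Omega).
\end{equation}
In particular, $v$ is bounded in $C^{1,1/2}(\ol\Omega)$. In view of \eqref{flat} and \eqref{pert}, the quadruple $(\wt b,\wt u,\wt e,\wt Y)$ has the properties in Remark \ref{rmk:S}. Changing variables by $\Phi$ in the integral defining $S_2$, we obtain
\[
S_2(\lambda,z)=C_*\wt b^\lambda(x_*,\wt u(x_*)+z)+O(r^{1/4}).
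\]
By Proposition \ref{prop:S} and $u_1(x_*)=O(1)$, it follows that
\[
\wt b^\lambda(x_*,z+v(x_*))-b_1^\lambda(x_*,z)=O(r^{1/4}),\qquad0<\lambda\leq r^{-1/4},\quad|z|\leq r^{-1/8}.
\]
We use \eqref{LP} with $R=r^{-1/8}$, with $\lambda_0$ comparable to $r$, and with $\lambda_1$ the largest dyadic number not exceeding $r^{-1/4}$. Its right-hand side is $O(r^{1/4}|\log r|+r^{1/8})=O(r^\kappa)$. Replacing $x_*$ by $x_0$ costs another $O(r^\kappa)$, since $\wt b$, $b_1$ and $v$ are Lipschitz. Therefore
\begin{equation}\label{shift}
\osc_{|z|\leq r^{-1/8}}\big(\wt b(x_0,z+v(x_0))-b_1(x_0,z)\big)\leq Cr^\kappa.
\end{equation}
Note that the function $v$ depends on $x_0$ and $r$.

\smallskip
{\it Step 2. Definition of the gauge.}
\smallskip

\noindent We apply \eqref{shift} at the two scales
\[
r_1=\eps^{1/(D+n+1)},\qquad r=r_1^{1/(8D+8)}.
\]
Let $R=r^{-\kappa}$, and define
\[
Q=\wt b-b_1,\qquad\ol Q(x,z)=\frac1R\int_0^RQ(x,z+t)\,dt.
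\]
A bounded shift of the argument changes the average of $\wt b(x,\cdot)$ over an interval of length $R$ by $O(r^\kappa)$. Since $r_1^{-1/8}=r^{-D-1}$, the estimate \eqref{shift} at the scale $r_1$ shows that
\begin{equation}\label{mean}
\ol Q(x,z)=\ol Q(x,0)+O(r^\kappa),\qquad x\in\ol\Omega,\quad|z|\leq\tfrac12r^{-D-1}.
\end{equation}
We set
\[
\psi_0=G_1\big(\ol Q(\cdot,0)\big).
\]
This function does not depend on $x_0$. It is bounded in $C^{2,3/4}(\ol\Omega)$, because $\ol Q(\cdot,0)$ is bounded in $C^1(\ol\Omega)$. By averaging \eqref{shift} at the scale $r$ over $[0,R]$, we get
\begin{equation}\label{almost}
\wt b(x_0,z+v(x_0))-b_1(x_0,z)=\ol Q(x_0,0)+O(r^\kappa)=-L_1\psi_0(x_0)+O(r^\kappa)
\end{equation}
for $|z|\leq r^{-1/8}$. From now on $v$, $f_*$, $u_1$ and $\wt u$ belong to the scale $r$.

\smallskip
{\it Step 3. Identification of the shift.}
\smallskip

\noindent With $h=h_1^{f_*}$, we decompose
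\begin{align*}
\wt b(x,\wt u)-b_1(x,u_1)={}&\big[\wt b(x,\wt u)-\wt b(x,h)\big]-\big[b_1(x,u_1)-b_1(x,h)\big]\\
&+(Q-\ol Q)(x,h)+\ol Q(x,h).
\end{align*}
The two brackets have the form \eqref{diff}, since $u_1-h=w_1$ and $\wt u-h=w_1+v$ are bounded in $C^1(\ol\Omega)$. The third term equals $\p_z\Theta(x,h)$ for
\[
\Theta(x,z)=-\frac1R\int_0^R\int_0^tQ(x,z+t')\,dt'\,dt,
\]
and $|\Theta|+|\nabla_{x,z}\Theta|\leq CR$. All three terms are bounded, so Lemma \ref{lem:osc} shows that $G_1$ maps them to $O(r^{1-2\kappa})$. Since $|h|\leq Cr^{-D}$, the last term is $\ol Q(x,0)+O(r^\kappa)$ by \eqref{mean}. Hence \eqref{v} gives
\begin{equation}\label{vpsi}
\norm{v-\psi_0}_{L^\infty(\Omega)}\leq Cr^\kappa.
\end{equation}
We insert this in \eqref{almost}. As $x_0$ was arbitrary,
\begin{equation}\label{final}
b_1(x,z)=\wt b(x,z+\psi_0(x))+L_1\psi_0(x)+O(r^\kappa),\qquad x\in\ol\Omega,\quad|z|\leq r^{-1/8}.
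\end{equation}

\smallskip
{\it Step 4. The normal derivative of the gauge.}
\smallskip

\noindent Since $\Phi$ fixes the boundary, $(\Phi^*\sigma_2)\nabla\wt w\cdot\nu=\sigma_2\nabla w_2\cdot\nu$ on $\p\Omega$. By \eqref{data2}, Proposition \ref{prop:linear} and \eqref{v}, we have $\sigma_1\nabla v\cdot\nu=O(r)$ in $H^{-1/2}(\p\Omega)$. By \eqref{vpsi} and interpolation, $v-\psi_0=O(\delta^c)$ in $C^1(\ol\Omega)$. Thus the function
\[
\sigma_1\nabla\psi_0\cdot\nu=(\sigma_1\nu\cdot\nu)\,\p_\nu\psi_0
\]
is $O(\delta^c)$ in $H^{-1/2}(\p\Omega)$. It is bounded in $C^{1,3/4}(\p\Omega)$, so $\p_\nu\psi_0=O(\delta^c)$ in $C^{1,1/2}(\p\Omega)$.

Choose $\psi_1$ with $\norm{\psi_1}_{C^{2,1/2}(\ol\Omega)}=O(\delta^c)$ such that $\psi_1=0$ and $\p_\nu\psi_1=\p_\nu\psi_0$ on $\p\Omega$. Then $\psi=\psi_0-\psi_1$ satisfies \eqref{psi}, and \eqref{final} holds for $\psi$ with an error $O(\delta^c)$. The number $r$ is a power of $\delta$ with a positive exponent depending only on $n$. This proves \eqref{estb} and \eqref{estb2} for some $\alpha=\alpha(n)>0$.
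\end{proof}

\section{Case studies}\label{sec:cases}

\subsection{Gauge breaking}

\begin{proof}[Proof of Corollary \ref{cor:break}]
We may assume that $\delta$ is small. Write $\wt q=\Phi^*q_2$ and $\wt F=\Phi^*F_2$. By (A2), (A3) and the bounds on $\Phi$, we have $C^{-1}\leq|\wt q|\leq C$. Theorems \ref{thm:schr} and \ref{thm:cond} give
\begin{equation}\label{qN}
q_1N(z)-\wt qN(z+\psi)=F_1-\wt F+L_1\psi+O(\delta^\alpha),\qquad|z|\leq\delta^{-\alpha}.
\end{equation}

If $sN+tN'$ were constant on $\R$ for some $(s,t)\neq(0,0)$, then $N$ would be affine, or a constant plus a real exponential. This is impossible for a bounded nonconstant function. The pairs $(s,t)$ for which $sN+tN'$ is constant on $[-R,R]$ form subspaces of $\R^2$ which decrease with $R$. Hence there is $R>0$ such that
\[
\osc_{[-R,R]}(sN+tN')\geq C^{-1}(|s|+|t|),\qquad s,t\in\R.
\]
Moreover, $N(z+t)=N(z)+tN'(z)+o(t)$ as $t\to0$, uniformly for $|z|\leq R$. We take the oscillation of \eqref{qN} over $[-R,R]$, and find $t_0>0$, independent of $\delta$, such that
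\[
|\psi(x)|\leq t_0\quad\Longrightarrow\quad|q_1(x)-\wt q(x)|+|\psi(x)|\leq C\delta^\alpha<t_0.
\]
The function $\psi$ is continuous and vanishes on $\p\Omega$, and $\ol\Omega$ is connected. So the conclusion holds at every $x\in\ol\Omega$. Interpolating with \eqref{psi}, we get $\norm{\psi}_{C^2(\ol\Omega)}\leq C\delta^{\alpha/5}$. Now \eqref{qN} at $z=0$ gives $F_1-\wt F=O(\delta^{\alpha/5})$.
\end{proof}

\subsection{Bounded data and the cubic equation}

The idea is that near the boundary the solution depends on the phase of the source both periodically and slowly.

\begin{proof}[Proof of Theorem \ref{thm:instab}]
In this proof all constants are independent of $\eps$, $s$ and $f\in\mathcal N$. For $s\in\R$ let $u_s$ be the unique solution with boundary value $f$ and source
\[
\eps^l\phi(x)\cos\big((x_1-s)/\eps\big).
\]
It is $2\pi\eps$-periodic in $s$, and $u_0$ and $u_{\pi\eps}$ correspond to $F_\eps$ and $-F_\eps$. In Case 1 the maximum principle bounds $u_s$ uniformly in $\Omega$. In Case 2 the Keller--Osserman estimate \cite{Kel57,Oss57} gives $|u_s(x)|\leq C/\dist(x,\p\Omega)$. In both cases $u_s$ is uniformly bounded in $W^{2,2n}_{\mathrm{loc}}(\Omega)$, and
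\begin{equation}\label{ader}
|a^{(i)}(u_s)|\leq C_i\big(1+|a'(u_s)|\big)\quad\text{in }\Omega,\qquad i\geq2.
\end{equation}

Choose $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ near $\supp\phi$. There is $s_0>0$ such that for $|s|\leq s_0$ the map $\Psi_s(x)=(x_1+s\chi(x),x')$ is a diffeomorphism of $\ol\Omega$, and $U=u_s\circ\Psi_s$ solves
\[
\mathcal A_sU+a(U)=\eps^l\phi(x_1+s,x')\cos(x_1/\eps),\qquad U|_{\p\Omega}=f.
\]
Here $\mathcal A_s$ is the Laplacian in the new coordinates. It depends smoothly on $s$, has no zeroth order term, and equals $\Delta$ outside $\supp\chi$. All $s$-derivatives of the right-hand side are bounded uniformly in $\eps$. Since $a'\leq0$, the implicit function theorem shows that $U$ is smooth in $s$ with values in $C^{2,1/2}(\ol\Omega)$.

We claim that for $j\geq1$ the function $U_j=\p_s^jU$ is uniformly bounded in $L^\infty(\Omega)$ and in $W^{2,2n}_{\mathrm{loc}}(\Omega)$. Assume this for the indices $1,\dots,j-1$. Differentiating $j$ times, we get
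\[
-(\mathcal A_s+a'(U))U_j=g_j+g_j',\qquad U_j|_{\p\Omega}=0.
\]
The function $g_j$ collects the terms with derivatives of the source or of $\mathcal A_s$. It is supported in $\supp\chi$ and bounded in $L^{2n}(\Omega)$. The function $g'_j$ is a sum of terms $a^{(i)}(U)$, $i\geq2$, multiplied by products of $U_1,\dots,U_{j-1}$. By \eqref{ader}, $|g_j'|\leq C_j(1+|a'(U)|)$.

Let $W$ solve $-\mathcal A_sW=|g_j|+C_j$ with zero boundary values. Then $W$ is nonnegative and uniformly bounded, and
\[
-(\mathcal A_s+a'(U))(W+C_j)\geq|g_j|+|g_j'|.
\]
The maximum principle gives $|U_j|\leq W+C_j$. Interior estimates complete the induction.

For $x\notin\supp\chi$ we have $U(x)=u_s(x)$. If $2\pi\eps\leq s_0$, then $s\mapsto u_s(x)$ is a $2\pi\eps$-periodic function whose $j$th derivative is bounded by a constant depending only on $j$. Each of its derivatives has a zero in every period. Integrating $j$ times, we obtain
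\[
|u_0-u_{\pi\eps}|\leq C_j\eps^j\quad\text{in }\ol\Omega\setminus\supp\chi.
\]
Fix a collar of $\p\Omega$ whose closure does not meet $\supp\chi$. In it the difference $u_0-u_{\pi\eps}$ solves an equation $\Delta v=\theta(x)v$ with $\theta\geq0$, and it vanishes on $\p\Omega$. Its absolute value is thus at most $C_j\eps^j$ times the harmonic function which equals $0$ on $\p\Omega$ and $1$ on the inner boundary of the collar. Consequently $|\p_\nu(u_0-u_{\pi\eps})|\leq C_j\eps^j$ on $\p\Omega$, with a larger $C_j$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:E}}\label{app}

We use the Runge approximation theorem of Lax and Malgrange \cite{Lax56,Mal56} in the following form. Let $L$ have $C^1$ coefficients and be coercive on a smooth bounded domain $\Omega'$. Let $U\Subset\Omega'$ be a ball, or a union of two balls with disjoint closures. Then every solution of $Lh=0$ near $\ol U$ is a limit in $L^2(U)$ of solutions in $\Omega'$. The same tool is used for the Poisson embedding in \cite{LLS20}.

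\begin{proof}[Proof of Proposition \ref{prop:E}]
Let $\mathcal L$ be the closure of the set of operators satisfying (A1), in the $C^{k-1}(\ol\Omega)$ topology of the coefficients. It is compact, and its members are elliptic and coercive. Since $k-1\geq m+3$, Schauder estimates show that $(L,f)\mapsto h^f$ is continuous from $\mathcal L\times C^{m+1}(\p\Omega)$ to $C^m(\ol\Omega)$.

Fix $L\in\mathcal L$. Extend its coefficients in $C^{k-1}$ to a smooth domain $\Omega'\supset\ol\Omega$, so close to $\Omega$ that $L$ stays coercive. By interior estimates, Runge approximation holds in $C^m_{\mathrm{loc}}(U)$. The trace on $\p\Omega$ of a solution in $\Omega'$ can be approximated in $C^{m+1}(\p\Omega)$ by smooth functions. Hence the $m$-jets of local solutions, at one or two given points of $\ol\Omega$, can be approximated by those of $h^f$ with $f\in C^\infty(\p\Omega)$.

Let $x\in\ol\Omega$ and $P\in\mathcal H_m(\sigma(x))$. For small $s>0$ solve $Lh=0$ in $B_s(x)$ with boundary value $P((\cdot-x)/s)$. As $s\to0$, the function $h(x+s\,\cdot)$ converges to $P$ in $C^m$ near $0$. Since $J^m_0$ maps $\mathcal H_m(\sigma(x))$ onto $\R^{I_m}$, the jets $J^m_x$ of local solutions span $\R^{I_m}$. By the previous paragraph, so do the jets $J^m_xh^f$ for finitely many smooth $f$. This property is open in $(L,x)\in\mathcal L\times\ol\Omega$. By compactness, (i) holds for some finite dimensional space $E_0$ containing $1$.

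Let $Y$ be defined by a basis of $E_0$. Given $x\in\ol\Omega$ and a unit vector $\xi$, (i) provides $f\in E_0$ with $|f|\leq C$, $h^f(x)=0$ and $\nabla h^f(x)=\xi$. Since $h^f/e$ is an affine function of $Y$, this gives $|DY(x)\xi|\geq C^{-1}$. With the $C^2$ bound on $Y$, we obtain (ii) for $|x-x'|\leq s_1$, where $s_1>0$ is independent of $L$.

Finally, let $|x-x'|\geq s_1$. We approximate a local solution which vanishes near $x$ and is nonzero at $x'$. This gives a smooth $f$ such that $h^f/e$ takes different values at $x$ and $x'$. The condition is open in $(L,x,x')$, and these triples form a compact set. Thus (ii) holds after finitely many functions have been added to the basis of $E_0$. The properties already proved are preserved by this enlargement.
\end{proof}

\end{document}
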